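\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathrm W}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\Hc}{H^{\mathrm{cl}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\qWF}{qh-WF}
\DeclareMathOperator{\HWF}{HWF}
\DeclareMathOperator{\RWF}{RWF}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\title{Spacetime singularities for the long-range Schr\"odinger equation: characterization by initial state in all dimensions}
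\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We give a necessary and sufficient condition, involving only the initial state and the classical flow, for a non-trapping point to lie in the \textit{quasi-homogeneous wave front set} of a solution to the Schr\"odinger equation. It holds in every dimension and for every Sobolev order, with time-dependent long-range metrics and electromagnetic potentials. Quadratic potentials are admitted for short times. This extends results of Fujii--Ito (2026), which concern short-range perturbations and reach such a condition in dimension one. We also show that their one-dimensional criterion is false in all higher dimensions, and that the non-trapping hypothesis cannot be dropped. The proof combines an Egorov theorem along escaping orbits with averaging in time.
\end{abstract}

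\tableofcontents

\section{Settings and results}

\subsection{Introduction}

Let $d\ge1$. We study the singularities, in the variables $(t,x)\in\R^{1+d}$, of the solution to
\begin{equation}\label{eq}
\partial_tu=-\ii H(t)u,\quad u(0,\cdot)=\phi\in\mathcal S'(\R^d),
\end{equation}
where, with $p=-\ii\partial_x$ and summation over repeated indices,
\[
H(t)=\tfrac12(p_i-A_i(t,x))a_{ij}(t,x)(p_j-A_j(t,x))+V(t,x).
\]
We write $K=\frac12p^2$ and $u_K(t)=\ee^{-\ii tK}\phi$.

The problem is to read these singularities off from $\phi$. Fujii--Ito~\cite{FI} proved two theorems on it. For short-range perturbations, their Theorem~1.12 relates the quasi-homogeneous wave front set of $u$, a notion of Lascar~\cite{La}, to that of $u_K$. Their Theorem~1.16 says that a singularity of $u_K$ forces a point in Nakamura's homogeneous wave front set~\cite{N1} of $\phi$, and that the converse holds if $d=1$. Their characterization by $\phi$ itself is therefore confined to dimension one, to short-range perturbations and to the $C^\infty$ category. We remove all three restrictions.

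Our first main result states that $u$ has microlocal regularity $m+\frac12$ if and only if $\phi$ has regularity $m$ with respect to one pseudodifferential operator. The symbol of this operator is the time integral of a cut-off function along the classical orbit. Our second main result expresses this condition through a refinement of the homogeneous wave front set, which also records the impact parameter of an orbit. A modifier is used in general. It is unnecessary when the \textit{torque} is short-range, in particular for every long-range perturbation in dimension one. Examples show that the refinement, the torque condition and the non-trapping hypothesis cannot be omitted.

The closest work besides \cite{FI} is the following. For perturbations compactly supported in spacetime, Gell-Redman--Gomes--Hassell~\cite{GGH} constructed Poisson operators, and Hassell--Jia~\cite{HJ} described them as Fourier integral operators by means of the 1-cusp calculus. Without modifier, our refined wave front set is in essence their 1-cusp wave front set of $\hat\phi$. We claim no novelty for this notion, or for its relation to singularities in their setting. Ito--Tagawa~\cite{IT} compared short-range perturbations of the harmonic oscillator with the unperturbed one for $|t|<\pi$. They also mention a refined homogeneous wave front set as part of \cite{FI}, then in preparation, but it does not appear in the version cited here. A sufficient condition for spacetime regularity goes back to Szeftel~\cite{Sz}.

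For singularities of time-slices we refer to Craig--Kappeler--Strauss~\cite{CKS}, Doi~\cite{Do}, Hassell--Wunsch~\cite{HW} and Nakamura~\cite{N2,N3}. We borrow two ideas from \cite{N3}, which treats time-independent long-range perturbations: quantizing a symbol transported by the full flow, and building a modifier from orbits issued from a large sphere. Egorov theorems in general Weyl--H\"ormander classes, and their use for smoothing estimates, are studied by Prouff~\cite{P1,P2}. The version needed here is proved directly.

\subsection{Assumptions}

\begin{assumption}\label{ass}
The coefficients are real and smooth, and the matrix $a(t,x)$ is symmetric and positive definite. There exist $\mu\in(0,1)$ and $\nu\in\{0,\mu\}$ such that for all $j,\alpha$
\begin{gather*}
|\partial_t^j\partial_x^\alpha(a-\delta)|\le C_{j\alpha}\jb x^{-\mu-|\alpha|},\\
|\partial_t^j\partial_x^\alpha A|\le C_{j\alpha}\jb x^{1-\nu-|\alpha|},\qquad
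|\partial_t^j\partial_x^\alpha V|\le C_{j\alpha}\jb x^{2-\nu-|\alpha|}.
\end{gather*}
We call $\nu=\mu$ the \textit{long-range case}, and $\nu=0$ the \textit{quadratic case}.
\end{assumption}

Here $\delta$ is the identity matrix. The assumption is in force throughout, and times always vary in a bounded set. The setting of \cite{FI} is $A=0$ with exponents $\mu=\nu>1$.

Let $\Sigma(k)$, $k\in\mathbb Z$, be the domain of $(p^2+\jb x^2)^k$, defined by duality for $k<0$. Equation \eqref{eq} has a unitary propagator $U(t,r)$ which is strongly continuous on every $\Sigma(k)$. Let us recall why. For large $C$ the operator $S(t)=H(t)+C\jb x^2$ is positive and elliptic in the class
\[
S\bigl(\jb{(x,\xi)}^2,\ \jb x^{-2}\dd x^2+\jb{(x,\xi)}^{-2}\dd\xi^2\bigr)
\]
of \cite[Chapter 18]{Ho}, and $\partial_tS$ and $[H,S]=C[H,x^2]$ belong to the same class. Hence $H(t)$ is essentially self-adjoint by Nelson's commutator theorem \cite[Theorem X.37]{RS}. For $k\ge1$ the isomorphisms $S(t)^k\colon\Sigma(k)\to L^2$ are $C^1$ in $t$, and $S^kHS^{-k}-H$ is bounded and continuous in $t$. Kato's theorem \cite[Theorem 6.1]{Ka} then gives the propagator on $\Sigma(k)$, and $k<0$ follows by duality. We set $U(t)=U(t,0)$ and $u(t)=U(t)\phi$.

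\subsection{Quasi-homogeneous wave front set}

For $m\in\R$ and a function $f(h)\ge0$ we write $f\in\mathcal O_m$ if
\[
\int_0^{h_0}h^{-2m}f(h)^2\,\frac{\dd h}h<\infty\quad\text{for some }h_0>0,
\]
and we write $f\in\mathcal O_\infty$ if $f=\mathcal O(h^\infty)$. The superscript $\W$ denotes the Weyl quantization.

\begin{definition}
Let $m\in\R\cup\{\infty\}$. A point of $\R^{1+d}\times(\R^{1+d}\setminus\{0\})$ lies outside $\qWF_m(u)$ if some $b\in C^\infty_{\mathrm c}(\R^{2(1+d)})$ not vanishing there satisfies
\[
\|b^\W(t,x,h^2p_t,hp_x)u\|_{L^2_{t,x}}\in\mathcal O_m.
\]
Here $u$ is first multiplied by a cut-off in $t$ equal to $1$ near the time considered.
\end{definition}

For $m=\infty$ this is the set $\qWF^2(u)$ of \cite{FI}. For finite $m$ it measures parabolic Sobolev regularity. By ellipticity it contains only points of the form
\[
\Pi(s,y,\eta)=\bigl(s,y,-\tfrac12a_{ij}(s,y)\eta_i\eta_j,\eta\bigr),\quad\eta\ne0.
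\]

\subsection{Classical orbits at high energy}

Let $\Hc=\frac12a_{ij}(\xi_i-A_i)(\xi_j-A_j)+V$, and let $(x,\xi)(r;t,y,\eta)$ be its Hamiltonian orbit with value $(y,\eta)$ at time $r=t$. The logarithmic derivative of $\Hc+C\jb x^2$ along an orbit is bounded. Hence the flow is complete, and
\begin{equation}\label{apriori}
\jb{(x,\xi)(r;t,y,\eta)}\le C\jb{(y,\eta)}.
\end{equation}

Let $(X_0,\Xi_0)(\sigma)$ be the orbit of the frozen Hamiltonian $\frac12a_{ij}(s,x)\xi_i\xi_j$ with value $(y,\eta)$ at $\sigma=0$. We write $(s,y,\eta)\in\Omega_\pm$, and call the point \textit{forward/backward non-trapping}, if $|X_0(\sigma)|\to\infty$ as $\sigma\to\pm\infty$, respectively. Then $|X_0|$ grows linearly, and $\xi_\pm=\lim_{\sigma\to\pm\infty}\Xi_0(\sigma)$ exists, see \cite[Propositions 2.1 and 2.2]{N3}. Consequently $X_0(\sigma)/\sigma\to\xi_\pm$ and $\xi_\pm^2=a_{ij}(s,y)\eta_i\eta_j$. We set
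\[
\Omega=(\Omega_+\cap\{s<0\})\cup(\Omega_-\cap\{s>0\})\cup(\Omega_+\cap\Omega_-).
\]

\begin{definition}\label{def:esc}
A point $(s,y_0,\eta_0)$ with $\eta_0\neq0$ is \textit{escaping} if it has a compact neighborhood $\mathcal N$ such that, for some $c>0$ and all small $h$,
\begin{equation}\label{escape}
\jb{x(r;t,y,\eta/h)}\ge c|r-t|/h\quad\text{for }(t,y,\eta)\in\mathcal N,\ r\in J_t.
\end{equation}
If $s\ne0$, we require $ts>0$ on $\mathcal N$, and $J_t$ is the interval between $0$ and $t$. If $s=0$, $J_t$ is a fixed interval containing all the times occurring in $\mathcal N$.
\end{definition}

\begin{proposition}\label{prop:esc}
In the long-range case every point of $\Omega$ is escaping. In the quadratic case there is $s_0>0$ such that every point of $\Omega$ with $|s|<s_0$ is escaping. If $H-\frac12x^2$ is in the long-range case, one can take $s_0=\pi$.
\end{proposition}

\subsection{The first main result}

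For a compactly supported function $b(t,y,\eta)$ we define a symbol on the initial phase space by
\begin{equation}\label{qb}
q_b(x,\xi)=h^{-1}\int_\R b\bigl(t,x(t;0,x,\xi),h\xi(t;0,x,\xi)\bigr)\,\dd t,
\end{equation}
and we abbreviate $q_b^\W=q_b^\W(x,p)$.

\begin{theorem}\label{thm1}
Let $(s,y,\eta)$ be escaping, with $\mathcal N$ as in Definition~\ref{def:esc}. For any $\phi\in\mathcal S'(\R^d)$ and $m\in\R\cup\{\infty\}$ the following are equivalent.
\begin{enumerate}
\item $\Pi(s,y,\eta)\notin\qWF_{m+1/2}(u)$.
\item $\|q_b^\W\phi\|_{L^2}\in\mathcal O_m$ for some $b\in C_{\mathrm c}^\infty(\operatorname{int}\mathcal N)$ with $b\ge0$ and $b(s,y,\eta)>0$.
\item $\|q_b^\W\phi\|_{L^2}\in\mathcal O_m$ for all smooth $b$ supported sufficiently near $(s,y,\eta)$.
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item In the long-range case the theorem applies to all of $\Omega$, including points at the initial time $s=0$.
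\item Since this is an equivalence for each $m$, the gain of half a derivative is exact.
\item We do not treat quadratic potentials after the orbits have returned to a bounded region.
\end{enumerate}
\end{remarks}

The proof is in Section~\ref{sec3}.

\subsection{Refined homogeneous wave front set}

A point of $\R^{2d}\setminus\{0\}$ lies outside $\HWF_m(\phi)$ if $\|c^\W(hx,hp)\phi\|\in\mathcal O_m$ for all smooth $c$ supported sufficiently near it. This set is conic, and $\HWF_\infty$ is the homogeneous wave front set of \cite{N1}.

To refine it, decompose $x$ relative to $\xi\ne0$ as
\[
x=x_\perp-\vartheta\xi,\quad \vartheta=\vartheta(x,\xi)=-x\cdot\xi/|\xi|^2.
\]
Thus $\vartheta$ is the time of closest approach to the origin of a free particle, and $x_\perp$ is its impact parameter. A \textit{modifier} on an open interval $I$ is a smooth function $w(\vartheta,\xi)\in\xi^\perp$ defined for $\vartheta\in I$ and large $|\xi|$. We set
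\[
\Gamma_h(x,\xi)=\bigl(\vartheta,\ x_\perp-w(\vartheta,\xi),\ h\xi\bigr).
\]
This is a diffeomorphism onto an open subset of the $2d$-dimensional manifold
\[
\mathcal Z=\{(\vartheta,z,\zeta)\in I\times\R^d\times(\R^d\setminus\{0\});\ z\cdot\zeta=0\}.
\]

\begin{definition}
A point of $\mathcal Z$ lies outside $\RWF^w_m(\phi)$ if
\[
\|(c\circ\Gamma_h)^\W(x,p)\phi\|_{L^2}\in\mathcal O_m
\]
for all $c\in C^\infty_{\mathrm c}(\mathcal Z)$ supported sufficiently near it. For $w=0$ and $I=\R$ we write $\RWF_m(\phi)$. This set does not depend on $H$.
\end{definition}

We say that the \textit{torque is short-range} if for some $\epsilon>0$ and all indices
\begin{equation}\label{torque}
\bigl|\partial_t^j\partial_x^\alpha\partial_\xi^\beta\{\Hc,x_k\xi_l-x_l\xi_k\}\bigr|\le C\jb x^{-1-\epsilon-|\alpha|}\jb{(x,\xi)}^{2-|\beta|}.
\end{equation}
Here $\{f,g\}=\partial_\xi f\cdot\partial_xg-\partial_xf\cdot\partial_\xi g$. Condition \eqref{torque} is void for $d=1$. It holds for any short-range perturbation of a rotation-invariant long-range Hamiltonian.

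\subsection{The second main result}

\begin{theorem}\label{thm2}
Consider the long-range case.
\begin{enumerate}
\item For every open interval $I\Subset\R\setminus\{0\}$ there is a modifier $w$ on $I$ with the following property. If $(s,y,\eta)\in\Omega_\pm$, $s\in I$ and $\pm s<0$, then
\[
\lim_{h\to+0}\Gamma_h\bigl((x,\xi)(0;s,y,\eta/h)\bigr)=(s,z_\pm,\xi_\pm)
\]
exists, and for all $\phi\in\mathcal S'(\R^d)$ and $m\in\R\cup\{\infty\}$
\begin{equation}\label{equiv}
\Pi(s,y,\eta)\in\qWF_{m+1/2}(u)\iff(s,z_\pm,\xi_\pm)\in\RWF^w_m(\phi),
\end{equation}
respectively.
\item Under \eqref{torque} one can take $w=0$. Then $z_\pm$ is the limit as $\sigma\to\pm\infty$ of the component of $X_0(\sigma)$ orthogonal to $\Xi_0(\sigma)$.
\item For $H=K$, \eqref{equiv} holds for all $s\in\R$, with $w=0$ and $(y_\perp,\eta)$ in place of $(z_\pm,\xi_\pm)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
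In the long-range case let $(s,y,\eta)\in\Omega_\pm$ with $\pm s<0$, and let $m\in\R\cup\{\infty\}$.
\begin{enumerate}
\item Under \eqref{torque}, $\Pi(s,y,\eta)\in\qWF_m(u)$ if and only if $(s,z_\pm,-\frac12\xi_\pm^2,\xi_\pm)\in\qWF_m(u_K)$.
\item If $\Pi(s,y,\eta)\in\qWF_{m+1/2}(u)$, then $(-s\xi_\pm,\xi_\pm)\in\HWF_m(\phi)$.
\item If $d=1$, then for all $s\neq0$, $y\in\R$ and $\eta\ne0$
\[
\Pi(s,y,\eta)\in\qWF_{m+1/2}(u)\iff(-s\eta,\eta)\in\HWF_m(\phi).
\]
\end{enumerate}
\end{corollary}

\begin{remarks}
\begin{enumerate}
\item The modifier is constructed in Section~\ref{sec:mod} from orbits issued from a sphere of large radius $R$. Given $R$, the vector $z_\pm$ depends only on the frozen metric $a(s,\cdot)$.
\item In the short-range case $z_\pm$ is the component orthogonal to $\xi_\pm$ of the vector $x_\pm$ of \cite{FI}. The part of $x_\pm$ along $\xi_\pm$ is immaterial by Theorem~\ref{thm2}(3). Thus Corollary~\ref{cor}(1) contains \cite[Theorem 1.12]{FI}.
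\end{enumerate}
\end{remarks}

Finally, none of the three ingredients above can be omitted.

\begin{proposition}\label{prop:ex}
Let $d\ge2$.
\begin{enumerate}
\item There is $\phi\in L^2$ with $\HWF_\infty(\phi)=\R^{2d}\setminus\{0\}$ and $u_K\in C^\infty(\R^{1+d})$.
\item Theorem~\ref{thm2}(2) and Corollary~\ref{cor}(1) are false if $\epsilon=0$ is allowed in \eqref{torque}.
\item Let $s>0$. There are a time-independent $H$, with $A=0$, $V=0$ and $a-\delta$ compactly supported, and $\phi^\pm\in L^2$ such that
\[
\RWF_m(\phi^+)=\RWF_m(\phi^-),\quad\HWF_m(\phi^+)=\HWF_m(\phi^-)\quad\text{for all }m.
\]
Yet $U(t)\phi^+$ is smooth on $\R\times\{|x|<2\}$, while $U(t)\phi^-$ has a singular point in $\{s\}\times\{|x|<2\}$.
\end{enumerate}
\end{proposition}

These results are proved in Section~\ref{sec4}.

\section{Classical mechanics of escaping orbits}

This section proves Proposition~\ref{prop:esc} and determines the high-energy limit of the flow. We treat the upper sign only, the lower one being obtained by reversing time.

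\subsection{Rescaled flow}

Put $k_h(t,X,\Xi)=h^2\Hc(t,X,\Xi/h)$ and
\[
(X,\Xi)(\sigma)=(x,h\xi)(t+h\sigma;t,y,\eta/h),\qquad
\Theta_h^\sigma(t,y,\eta)=(t+h\sigma,X(\sigma),\Xi(\sigma)).
\]
Then $\Theta_h$ is the flow of
\begin{equation}\label{ham}
\dot t=h,\quad\dot X=\Xi+\partial_\Xi v_h,\quad\dot\Xi=-\partial_Xv_h,\qquad v_h=k_h-\tfrac12\Xi^2.
\end{equation}
It is smooth in $h\in[0,1]$, and $\Theta_0$ is the frozen flow. By \eqref{apriori}, as long as $h\sigma$, $hy$ and $\eta$ are bounded, the orbit stays in a region $h|X|+|\Xi|\le C$. There we have
\begin{equation}\label{vh}
|\partial_t^j\partial_X^\alpha\partial_\Xi^\beta v_h|\le C\rho\jb X^{-|\alpha|},\qquad
\rho=\begin{cases}\jb X^{-\mu}&\text{if }\nu=\mu,\\ \jb X^{-\mu}+h\jb X&\text{if }\nu=0.\end{cases}
\end{equation}
We also set
\[
F_h(t,y,\eta)=(x,\xi)(0;t,y,\eta/h)=(X,\Xi/h)(-t/h),\qquad G_h=\Gamma_h\circ F_h.
\]
The fibers of $F_h$ are exactly the orbits of $\Theta_h$.

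\begin{proposition}\label{prop:cl}
In the long-range case let $P_0\in\Omega_\pm$ have time component $s$ with $\pm s<0$. The following limits hold as $h\to+0$, in $C^\infty$ near $P_0$.
\begin{enumerate}
\item $hF_h\to(-t\xi_\pm,\xi_\pm)$.
\item Under \eqref{torque} and with $w=0$, $G_h\to(t,z_\pm,\xi_\pm)$, with $z_\pm$ as in Theorem~\ref{thm2}(2).
\item For each open interval $I\Subset\R\setminus\{0\}$ there is a modifier such that, for all such $P_0$ with $s\in I$, $G_h$ has a limit of the form $(t,z_\pm,\xi_\pm)$.
\end{enumerate}
\end{proposition}

\subsection{Escape and derivative bounds}

\begin{proof}[Proof of Proposition~\ref{prop:esc}]
Let $P_0\in\Omega_+$. After scaling $\eta$ we may assume $|\xi_+|=1$, where $\xi_+=\xi_+(P_0)$. Set
\[
D(\sigma)=|X(\sigma)/\sigma-\xi_+|+|\Xi(\sigma)-\xi_+|.
\]
Given a small $\varepsilon>0$, choose $\sigma_1\ge\varepsilon^{-1/\mu}$ with $D(\sigma_1)<\varepsilon$ for the frozen orbit of $P_0$. This inequality persists for data near $P_0$ and small $h$. As long as $D\le\frac12$ on $[\sigma_1,\sigma]$, we have $|X|\asymp\sigma$, and \eqref{vh} gives $|\dot\Xi|\le C\rho/\sigma$ and $|\dot X-\Xi|\le C\rho$. Integrating, we get
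\begin{equation}\label{boot}
D(\sigma)\le C\varepsilon\ \ \text{if }\nu=\mu,\qquad D(\sigma)\le C(\varepsilon+h\sigma)\ \ \text{if }\nu=0,
\end{equation}
where $C$ depends only on $H$ and the time range. By continuity, \eqref{boot} holds for all bounded $h\sigma$ in the first case, and for $h\sigma\le s_0$ with some $s_0>0$ in the second. Since \eqref{escape} is trivial for $\sigma\le\sigma_1$, the first two assertions follow. For $s=0$ we argue in both directions. Taking $h=0$ also shows that $\Omega_+$ is open.

For the last assertion use \eqref{boot} up to $h\sigma=s_1$, with $s_1$ small. Afterwards $(hx,h\xi)$ follows the Hamiltonian $h^2\Hc(r,\cdot/h,\cdot/h)$, which tends to $\frac12(\xi^2+x^2)$ in $C^\infty_{\mathrm{loc}}(\{x\neq0\})$. Along the limiting orbit $x\cdot\xi_+$ equals
\[
(1+\mathcal O(\varepsilon+s_1))\,s_1\cos\theta+(1+\mathcal O(\varepsilon+s_1))\sin\theta,\quad\theta=r-t-s_1.
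\]
This is positive on any fixed compact subinterval of $[0,\pi)$ if $\varepsilon$ and $s_1$ are small. Continuous dependence for ODEs gives \eqref{escape}.
\end{proof}

\begin{lemma}\label{lem:der}
Let $(t,y,\eta)$ vary in a compact set, and let $\sigma$ vary in an interval containing $0$ on which $h|\sigma|\le C$ and $\jb{X(\sigma)}\ge c|\sigma|$. Then $\jb X\asymp\jb\sigma$, and with $\partial=\partial_{t,y,\eta}$
\[
|(\sigma\partial_\sigma)^j\partial^\alpha X|\le C_{j\alpha}\jb\sigma,\qquad|(\sigma\partial_\sigma)^j\partial^\alpha\Xi|\le C_{j\alpha}.
\]
Consequently, if $|\partial_t^j\partial_X^\alpha\partial_\Xi^\beta f_h|\le C\jb X^{\kappa-|\alpha|}$ along these orbits for all $j,\alpha,\beta$, then $(\sigma\partial_\sigma)^j\partial^\alpha(f_h\circ\Theta_h^\sigma)=\mathcal O(\jb\sigma^\kappa)$.
\end{lemma}

\begin{proof}
Take $\sigma\ge0$. Since $\dot X$ is bounded, $\jb X\asymp\jb\sigma$. Hence $\rho$ and $\int\rho\jb\sigma^{-1}\dd\sigma$ are bounded. Let $j=0$, and use induction on $|\alpha|$. By \eqref{ham}, \eqref{vh} and the chain rule, $Y=\partial^\alpha X$ and $Z=\partial^\alpha\Xi$ satisfy
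\[
|\dot Y|\le C\rho\jb\sigma^{-1}|Y|+C|Z|+C,\qquad
|\dot Z|\le C\rho\jb\sigma^{-1}\bigl(\jb\sigma^{-1}|Y|+|Z|+1\bigr).
\]
Put $Z^*(\sigma)=\sup_{[0,\sigma]}|Z|$. Gr\"onwall's inequality gives $|Y|\le C\jb\sigma(1+Z^*)$. Thus $Z^*\le C+C\int_0^\sigma\rho\jb{\sigma'}^{-1}(1+Z^*)\,\dd\sigma'$, and $Z^*$ is bounded by Gr\"onwall's inequality again. The case $j\ge1$ follows inductively from \eqref{ham} multiplied by $\sigma$, because $h\sigma$ is bounded. The last assertion is the chain rule.
\end{proof}

\subsection{Proof of the main proposition}\label{sec:mod}

\begin{proof}[Proof of Proposition~\ref{prop:cl}]
We use repeatedly that a pointwise convergent family which is bounded in $C^\infty$ converges in $C^\infty$.

\smallskip\noindent\textit{1.}
At $\sigma=-t/h$ the total $t$-derivative is $\partial_t+t^{-1}\sigma\partial_\sigma$. Hence $hF_h$ is bounded in $C^\infty$ by Lemma~\ref{lem:der}. The pointwise limit follows from \eqref{boot}, since $\varepsilon$ is arbitrary.

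\smallskip\noindent\textit{2.}
Let $\Lambda_{kl}=X_k\Xi_l-X_l\Xi_k$, so that $X_\perp=\Lambda\Xi/|\Xi|^2$. By \eqref{torque} and Lemma~\ref{lem:der}, $\dot\Lambda=\mathcal O(\jb\sigma^{-1-\epsilon})$ with all derivatives $(\sigma\partial_\sigma)^j\partial^\alpha$. Hence $\Lambda(-t/h)$ is bounded in $C^\infty$. By dominated convergence it tends to the limiting angular momentum of the frozen orbit. The other components of $G_h$ converge by assertion 1.

\smallskip\noindent\textit{3. Step 1.}
Let $I\Subset I'\Subset(-\infty,0)$, and write $\hat\zeta=\zeta/|\zeta|$. Consider data with
\[
t\in I',\quad\tfrac12\le|\zeta|\le2,\quad y\cdot\hat\zeta>R/2,\quad|\eta-\zeta|\le\tfrac1{10},\quad h|y|\le1.
\]
For large $R$, as long as $|\Xi-\eta|\le\frac1{10}$, we have $\dot X\cdot\hat\zeta\ge\frac14$, and hence $|X|\ge R/2+\sigma/4$. Then $|\dot\Xi|\le C(R+\sigma)^{-1-\mu}$, so this situation persists up to $\sigma=-t/h$. The derivatives $Y=\partial_\eta X$ and $Z=\partial_\eta\Xi$ satisfy $Y(0)=0$, $Z(0)=1$ and
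\[
|\dot Y|\le\frac{C|Y|}{(R+\sigma)^{1+\mu}}+C|Z|,\qquad
|\dot Z|\le\frac{C|Y|}{(R+\sigma)^{2+\mu}}+\frac{C|Z|}{(R+\sigma)^{1+\mu}}.
\]
Arguing as in Lemma~\ref{lem:der}, we obtain
\[
|\Xi-\eta|+|\partial_\eta\Xi-1|\le CR^{-\mu},
\]
with $C$ independent of $R$. Fix $R$ large. By the contraction principle there is a unique $\eta=\boldsymbol\eta_h(t,y,\zeta)$ in the above ball with $\Xi(-t/h)=\zeta$. Let $\boldsymbol x_h(t,y,\zeta)$ be the corresponding value of $X(-t/h)$. By assertion 1 and the implicit function theorem, $\boldsymbol\eta_h$ converges and $h\boldsymbol x_h\to-t\zeta$, both in $C^\infty_{\mathrm{loc}}$.

For fixed $t$ the flow is canonical, so $\dd\boldsymbol\eta_h\wedge\dd y=\dd\zeta\wedge\dd\boldsymbol x_h$. This gives
\[
\partial_{y_j}\boldsymbol x_{h,i}=\partial_{\zeta_i}\boldsymbol\eta_{h,j}.
\]
Integrating along a segment in the half-space, we see that
\[
\boldsymbol d_h(t,y,\zeta)=\boldsymbol x_h(t,y,\zeta)-\boldsymbol x_h(t,R\hat\zeta,\zeta)
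\]
converges in $C^\infty_{\mathrm{loc}}$. Its limit depends only on $a(t,\cdot)$ and $R$.

\smallskip\noindent\textit{Step 2.}
For large $|\xi|$ set $x^R(t,\xi)=\boldsymbol x_h(t,R\hat\xi,h\xi)$. By uniqueness this is independent of the choice of $h$ with $\frac12\le h|\xi|\le2$. Put $\vartheta^R(t,\xi)=\vartheta(x^R(t,\xi),\xi)$. Then $\vartheta^R(t,\zeta/h)\to t$ in $C^\infty_{\mathrm{loc}}$. We can therefore define a modifier on $I$ by
\[
w(\vartheta^R(t,\xi),\xi)=x^R(t,\xi)_\perp,
\]
and it satisfies $hw(\vartheta,\zeta/h)\to0$ in $C^\infty_{\mathrm{loc}}$. For $(x,\xi)=(\boldsymbol x_h(t,y,\zeta),\zeta/h)$ with $t\in I$ we have
\begin{gather*}
\vartheta=\vartheta^R-h\boldsymbol d_h\cdot\zeta/|\zeta|^2,\\
x_\perp-w(\vartheta,\xi)=(\boldsymbol d_h)_\perp+\frac{\boldsymbol d_h\cdot\zeta}{|\zeta|^2}\int_0^1h(\partial_\vartheta w)\bigl(\vartheta+\lambda(\vartheta^R-\vartheta),\xi\bigr)\,\dd\lambda.
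\end{gather*}
The integral tends to $0$ in $C^\infty_{\mathrm{loc}}$. This proves the assertion for the data of Step 1.

\smallskip\noindent\textit{Step 3.}
For general $P_0$ we may rescale $h$ and assume $|\xi_+|=1$. For a large fixed $\sigma_1$, the map $\Theta_h^{\sigma_1}$ sends a neighborhood of $P_0$ into the data of Step 1. Since $G_h=G_h\circ\Theta_h^{\sigma_1}$ and $\Theta_h^{\sigma_1}\to\Theta_0^{\sigma_1}$ in $C^\infty$, the assertion follows.
\end{proof}

\section{Singularities and the classical flow}\label{sec3}

In this section we prove Theorem~\ref{thm1}. We first reduce it to a pair of estimates, and then derive these from an Egorov theorem.

\subsection{Reduction of the first main result}

For a compact set $\mathcal N\subset\R^{1+2d}$, let $\mathcal B(\mathcal N)$ be the class of symbols $b(t,y,\eta;h)$ supported in $\mathcal N$ whose $(y,\eta)$-derivatives of every order are continuous and uniformly bounded. We write $\Op(b)=b^\W(t,x,hp)$. It acts on each time-slice, and $\Op(b(t))$ denotes its action at time $t$. For operators on $\R^d$, the relation $B\equiv B'$ means that $B-B'\colon\Sigma(-k)\to\Sigma(k)$ is $\mathcal O(h^\infty)$ for every $k$, uniformly in the time parameters. It is preserved by composition with $U(t,r)$.

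We use the standard semiclassical calculus \cite[Chapter 4]{Zw}. In particular, if $e$ is a symbol of the above kind with $|e|\ge c>0$ on a fixed neighborhood of $\mathcal N$, then every $b\in\mathcal B(\mathcal N)$ has a factorization
\begin{equation}\label{ell}
\Op(b)\equiv\Op(b')\Op(e),\quad b'\in\mathcal B(\mathcal N).
\end{equation}

\begin{proposition}\label{prop:main}
Let $P_0$ be escaping, with $\mathcal N$ as in Definition~\ref{def:esc}. Let $\mathcal N'\subset\operatorname{int}\mathcal N$ be compact, and let $b\in\mathcal B(\mathcal N')$.
\begin{enumerate}
\item The operator $q_b^\W$ is bounded on $L^2$ uniformly in $h$, and for some $\tilde b\in\mathcal B(\mathcal N')$
\[
\|q_b^\W\phi\|_{L^2}\le Ch^{-1/2}\|\Op(\tilde b)u\|_{L^2_{t,x}}+\mathcal O(h^\infty).
\]
\item Suppose $b\ge0$, and $b\ge c>0$ on a fixed neighborhood of $P_0$. Then for some $b_0\in C^\infty_{\mathrm c}(\R^{1+2d})$ with $b_0(P_0)=1$
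\[
\|\Op(b_0)u\|_{L^2_{t,x}}\le Ch^{1/2}\|q_b^\W\phi\|_{L^2}+\mathcal O(h^\infty).
\]
\end{enumerate}
\end{proposition}

The next lemma eliminates the variable dual to $t$. For $H=K$ and $m=\infty$ it is \cite[Lemma 4.1(1)]{FI}.

\begin{lemma}\label{lem:slice}
For $P_0=(s,y_0,\eta_0)$ with $\eta_0\ne0$ the following are equivalent.
\begin{enumerate}
\item $\Pi(P_0)\notin\qWF_m(u)$.
\item $\|\Op(b)u\|_{L^2_{t,x}}\in\mathcal O_m$ for some $b\in C_{\mathrm c}^\infty(\R^{1+2d})$ with $b(P_0)\ne0$.
\item There is a compact neighborhood $\mathcal N'$ of $P_0$ such that $\|\Op(b)u\|_{L^2_{t,x}}\in\mathcal O_m$ for all $b\in\mathcal B(\mathcal N')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditions 2 and 3 are equivalent by \eqref{ell}. In the rest of the proof we quantize in $(t,x,h^2p_t,hp_x)$. Let $\chi\in C_{\mathrm c}^\infty(\R_\tau)$ equal $1$ near $-k_0(P_0)$. If a smooth $b$ is supported close enough to $P_0$, then $|\tau+k_0|\ge c\jb\tau$ on the support of $(1-\chi)b$. The operator $h^2(p_t+H)$ has principal symbol $\tau+k_0$. The elliptic parametrix construction therefore gives
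\[
((1-\chi)b)^\W=e^\W h^2(p_t+H)+r^\W.
\]
Here $e$ is supported in $\supp((1-\chi)b)$, and $r$ is $\mathcal O(h^\infty)$ and rapidly decreasing in $(x,\xi)$ with all derivatives. Let $\theta(t)$ be a cut-off equal to $1$ near the time support of $b$. Then $\theta u\in L^2(\R;\Sigma(-k))$ for some $k$, and $(p_t+H)\theta u=-\ii\theta'u$. Since $e$ and $\theta'$ have disjoint supports, we obtain
\[
\|\Op(b)u-(\chi b)^\W\theta u\|_{L^2_{t,x}}=\mathcal O(h^\infty).
\]
Thus 3 implies 1. Conversely, 1 and ellipticity give $\|(\chi b)^\W\theta u\|\in\mathcal O_m$ when $\chi$ and $b$ have small supports, and this gives 2.
\end{proof}

\begin{proof}[Deduction of Theorem~\ref{thm1} from Proposition~\ref{prop:main}]
By Lemma~\ref{lem:slice}, the first estimate shows that 1 implies 3, and the second shows that 2 implies 1. Clearly 3 implies 2.
\end{proof}

\subsection{Egorov theorem along escaping orbits}

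The transported symbols gain nothing in the ordinary calculus once $|x|\asymp1/h$. The gain comes instead from the decay of the derivatives of the coefficients of $H$.

\begin{lemma}\label{lem:ker}
Let $1\le\ell\le C/h$. Suppose that $q$ is supported in $\{\jb x\asymp\ell,\ |\xi|\le C/h\}$ and satisfies $|\partial_x^\alpha\partial_\xi^\beta q|\le C_{\alpha\beta}(h\ell)^{|\beta|}$.
\begin{enumerate}
\item If the support of a fixed $\psi\in C_{\mathrm c}^\infty(\R^d)$ has distance at least $c\ell$ from the $x$-support of $q$, then $\psi q^\W\equiv0$.
\item For any $k$ and $N$, the Moyal expansions of $Hq^\W$ and $q^\W H$, truncated at a sufficiently high order, have remainders $\mathcal O(h^N)$ from $\Sigma(-k)$ to $\Sigma(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the kernel of $q^\W$ as $Q(\bar x,\omega)$, with $\bar x=(x+x')/2$ and $\omega=x-x'$. It is supported in $\jb{\bar x}\asymp\ell$, and integration by parts in $\xi$ gives
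\begin{equation}\label{kernel}
|\partial^\alpha Q|\le C_{\alpha N}h^{-d-|\alpha|}\jb{\omega/(h\ell)}^{-N}.
\end{equation}
Note that $\jb\omega\le C\jb{\omega/(h\ell)}$. On the support of $\psi(x)Q$ we have $|\omega|\ge2c\ell$, which proves assertion 1.

The operator $H$ is a finite sum of products of the $p_j$ and of functions $f$ with $|\partial^\alpha f|\le C\jb x^{2-|\alpha|}$. Composition with $p_j$ is given exactly by the Moyal formula, and it costs a factor $h^{-1}$. Composition with $f$ multiplies $Q$ by $f(\bar x\pm\omega/2)$, and the Taylor series in $\omega$ produces the Moyal expansion. By Peetre's inequality the Taylor remainder of order $n\ge2$ is at most
\[
C|\omega|^n\jb{\bar x}^{2-n}\jb\omega^n\le C\ell^2h^n\jb{\omega/(h\ell)}^{2n}.
\]
Each derivative of the remainder costs at most $h^{-1}$ and a power of $\jb\omega$. With \eqref{kernel}, any given Schwartz seminorm of the remaining kernel is $\mathcal O(h^{n-C})$, with $C$ independent of $n$.
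\end{proof}

Let $\mathcal N$ be compact. For each $t$ and $h$ let $J\ni t$ be an interval of bounded length on which the inequality in \eqref{escape} holds for all $(t,y,\eta)\in\mathcal N$. Besides $J=J_t$, we may always take $J=[t-Mh,t+Mh]$ with $M$ fixed. For $b\in\mathcal B(\mathcal N)$ and $r\in J$ define $b_{t,r}$ by
\[
b_{t,r}\bigl((x,\xi)(r;t,y,\eta/h)\bigr)=b(t,y,\eta).
\]
Thus $b_{t,t}^\W=\Op(b(t))$ and $q_b=h^{-1}\int b_{t,0}\,\dd t$.

\begin{proposition}\label{prop:eg}
The symbol $b_{t,r}$ satisfies the hypotheses of Lemma~\ref{lem:ker} with $\ell=1+|r-t|/h$. For any $r_0\in J$ there are symbols $b^r$, $r\in J$, supported in $\supp b$, such that $h^{-1}(b^r-b)$ is bounded in $\mathcal B(\mathcal N)$ and
\[
U(r,r_0)\,b_{t,r_0}^\W\,U(r_0,r)\equiv(b^r)_{t,r}^\W.
\]
\end{proposition}

\begin{proof}
Let $r=t+h\sigma$. The map $(y,\eta)\mapsto(X,\Xi)(\sigma)$ is canonical. Hence, in the coordinates $(y,\eta)$,
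\[
\partial_{x_i}=\{\Xi_i,\cdot\},\qquad\partial_{\xi_i}=-h\{X_i,\cdot\}.
\]
By Lemma~\ref{lem:der}, $\partial_x$ and $(h\ell)^{-1}\partial_\xi$ are vector fields with coefficients bounded in $C^\infty_{y,\eta}$. This proves the first assertion. By \eqref{vh} and the same lemma, $\partial_x^\alpha\partial_\xi^\beta\Hc$ is $\mathcal O(h^{|\beta|-2}\ell^{-|\alpha|})$ in $C^\infty_{y,\eta}$. Therefore
\[
(\partial_x^\alpha\partial_\xi^\beta\Hc)(\partial_\xi^\alpha\partial_x^\beta b_{t,r})=h^{|\alpha|+|\beta|-2}(\mathcal L_{\alpha\beta}b)_{t,r},
\]
where $\mathcal L_{\alpha\beta}$ is a differential operator in $(y,\eta)$ with coefficients bounded in $C^\infty_{y,\eta}$.

The Weyl symbol of $H$ is $\Hc+\frac18\partial_i\partial_ja_{ij}$. Its second term contributes in the same way, with a factor $h^{|\alpha|}$, $|\alpha|\ge1$. Only terms of odd order occur in a Weyl commutator, and the first order term of $\Hc$ is cancelled by the $r$-derivative of the flow. By Lemma~\ref{lem:ker}(2), for any bounded family $b^r$ we thus have an asymptotic expansion
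\[
\partial_r(b^r)_{t,r}^\W+\ii\bigl[H(r),(b^r)_{t,r}^\W\bigr]\sim\Bigl(\partial_rb^r+\sum_{j\ge1}h^j\mathcal L_jb^r\Bigr)_{t,r}^\W,
\]
with operators $\mathcal L_j$ of the same kind. Set $b_0^r=b$, and solve successively
\[
\partial_rb_n^r=-\sum_{j=1}^n\mathcal L_jb^r_{n-j},\quad b_n^{r_0}=0.
\]
These symbols and their $r$-derivatives are bounded in $\mathcal B(\mathcal N)$ and supported in $\supp b$. For a Borel sum $b^r\sim\sum h^nb_n^r$ we get
\[
\partial_r\bigl(U(r_0,r)(b^r)_{t,r}^\W U(r,r_0)\bigr)\equiv0.
\]
It remains to integrate from $r_0$ to $r$.
\end{proof}

\subsection{Proof of the main proposition}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
\textit{Step 1.}
We claim that there is $M$ such that for all $b_1,b_2\in\mathcal B(\mathcal N)$
\begin{equation}\label{decay}
\Op(b_1(t))U(t,t')\Op(b_2(t'))\equiv0\quad\text{for }|t-t'|\ge Mh.
\end{equation}
Taking adjoints if necessary, we may assume $t\in J_{t'}$. Proposition~\ref{prop:eg} gives $U(t,t')\Op(b_2(t'))\equiv q^\W U(t,t')$, with $q$ supported in $\jb x\asymp\ell=1+|t-t'|/h$. Also $\Op(b_1)\equiv\Op(b_1)\psi$ for a fixed $\psi\in C_{\mathrm c}^\infty(\R^d)$. For large $M$, Lemma~\ref{lem:ker}(1) gives \eqref{decay}.

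Define $T_{b_1}\colon L^2_x\to L^2_{t,x}$ by $(T_{b_1}f)(t)=\Op(b_1(t))U(t)f$. The operator-valued kernel of $T_{b_1}T_{b_1}^*$ is uniformly bounded and compactly supported in $(t,t')$. By \eqref{decay} it is $\mathcal O(h^\infty)$ for $|t-t'|\ge Mh$. Schur's test yields the familiar local smoothing bound
\begin{equation}\label{smooth}
\|T_{b_1}\|\le Ch^{1/2}.
\end{equation}

\smallskip\noindent\textit{Step 2.}
Apply Proposition~\ref{prop:eg} with $r_0=0$ and $r=t$, and integrate in $t$. We obtain $\tilde b=b+\mathcal O(h)$ in $\mathcal B(\mathcal N')$ with
\begin{equation}\label{avg}
q_b^\W\equiv h^{-1}\int U(0,t)\Op(\tilde b(t))U(t,0)\,\dd t.
\end{equation}
Let $\chi\in C_{\mathrm c}^\infty(\operatorname{int}\mathcal N)$ be real and equal to $1$ near $\mathcal N'$. Then $\Op(\tilde b)\equiv\Op(\chi)\Op(\tilde b)$, and so $q_b^\W\equiv h^{-1}T_\chi^*T_{\tilde b}$. Assertion 1 follows from \eqref{smooth}.

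\smallskip\noindent\textit{Step 3.}
Let $b_1\in\mathcal B(\mathcal N)$. By \eqref{avg} and \eqref{decay}, with $t'=t+h\sigma$,
\[
\Op(b_1(t))U(t)q_b^\W\equiv\Op(b_1(t))\Bigl(\int_{-M}^MU(t,t')\Op(\tilde b(t'))U(t',t)\,\dd\sigma\Bigr)U(t).
\]
Apply Proposition~\ref{prop:eg} on intervals of length $2Mh$. The operator in parentheses is then $\equiv\Op(e(t))$, where $e$ is a bounded, compactly supported symbol with
\[
e=\int_{-M}^Mb\circ\Theta_h^\sigma\,\dd\sigma+\mathcal O(h).
\]
Under the hypothesis of assertion 2, $|e|\ge c'>0$ on a fixed neighborhood of $P_0$ contained in $\mathcal N$. Take $b_0$ supported there with $b_0(P_0)=1$. By \eqref{ell} we can choose $b_1$ so that $\Op(b_0)\equiv\Op(b_1)\Op(e)$. Then
\[
\Op(b_0)u=T_{b_1}q_b^\W\phi+\mathcal O(h^\infty)\quad\text{in }L^2_{t,x},
\]
and \eqref{smooth} completes the proof.
\end{proof}

\section{Wave front sets of the initial state}\label{sec4}

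We now show that the symbols $c\circ\Gamma_h$ are themselves of the form \eqref{qb}. This gives the second main result. The section ends with the counterexamples.

\subsection{Symbols constant along orbits}

\begin{proposition}\label{prop:tr}
Let $P_0$ be escaping. Let $w$ be a modifier such that $G_h$ converges in $C^\infty$ near $P_0$ to a map $G_0$ with values in $\mathcal Z$. Then
\[
\Pi(P_0)\in\qWF_{m+1/2}(u)\iff G_0(P_0)\in\RWF_m^w(\phi).
\]
\end{proposition}

\begin{proof}
Write $P_0=(s,y_0,\eta_0)$. Let $\mathbf n$ be the unit vector along $a(s,y_0)\eta_0$, and let $\mathcal T$ be a small open neighborhood of $P_0$ in the hyperplane $\{(y-y_0)\cdot\mathbf n=0\}\subset\R^{1+2d}$. It is transversal to $\Theta_h$ for small $h\ge0$. By Liouville's theorem, the pull-back of $\dd x\,\dd\xi$ under $F_h|_{\mathcal T}$ is $h^{-d-1}|\mathbf n\cdot\partial_\Xi k_h|$ times the Lebesgue measure of $\mathcal T$. In the coordinates $\Gamma_h$,
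\[
\dd x\,\dd\xi=h^{-d-1}|\zeta|\,\dd\vartheta\,\dd z\,\dd\zeta,
\]
where $\dd z$ is the Lebesgue measure on $\zeta^\perp$. Hence the Jacobian of $G_h|_{\mathcal T}$ has modulus $|\mathbf n\cdot\partial_\Xi k_h|/|\zeta|$, which has a nonzero limit.

Shrink $\mathcal T$. By the inverse function theorem, for all small $h$ the map $G_h$ is injective on $\mathcal T$, and it maps a fixed compact subset of $\mathcal T$ onto a set containing a fixed neighborhood $\mathcal V$ of $G_0(P_0)$. Moreover, for some $\sigma_0>0$ the maps $(\sigma,P)\mapsto\Theta_h^\sigma P$ are diffeomorphisms on $(-\sigma_0,\sigma_0)\times\mathcal T$, uniformly in small $h$.

Fix $\kappa\in C_{\mathrm c}^\infty((-\sigma_0,\sigma_0))$ with $\kappa\ge0$, $\kappa(0)>0$ and $\int\kappa=1$. For $c\in C_{\mathrm c}^\infty(\mathcal V)$ define
\[
b(\Theta_h^\sigma P)=\kappa(\sigma)c(G_h(P)),\quad|\sigma|<\sigma_0,\ P\in\mathcal T,
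\]
and $b=0$ elsewhere. Then $b\in\mathcal B(\mathcal N')$, where the neighborhood $\mathcal N'$ of $P_0$ can be made as small as we like by shrinking $\mathcal T$, $\sigma_0$ and $\mathcal V$. We claim that
\begin{equation}\label{ident}
q_b=c\circ\Gamma_h.
\end{equation}
Indeed, $q_b(x,\xi)$ is the $\dd\sigma$-integral of $b$ over the orbit $F_h^{-1}(x,\xi)$. This orbit meets $\mathcal T$ at most once, because $G_h$ is constant on it. If it meets $\mathcal T$ at $P$, the integral equals $c(G_h(P))=c(\Gamma_h(x,\xi))$. If it does not, then $(x,\xi)\notin\Gamma_h^{-1}(\mathcal V)$ by the injectivity of $\Gamma_h$, and both sides of \eqref{ident} vanish.

Suppose $\Pi(P_0)\notin\qWF_{m+1/2}(u)$. Take $\mathcal N'$ as in Lemma~\ref{lem:slice}(3). Then \eqref{ident} and Proposition~\ref{prop:main}(1) give $G_0(P_0)\notin\RWF_m^w(\phi)$. For the converse, take $c\ge0$ with small support and $c(G_0(P_0))>0$. The corresponding $b$ satisfies the hypothesis of Proposition~\ref{prop:main}(2), and Lemma~\ref{lem:slice} applies again.
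\end{proof}

\subsection{Proof of the second main result}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Assertions 1 and 2 follow from Propositions~\ref{prop:esc}, \ref{prop:cl} and \ref{prop:tr}. For $H=K$ every point with $\eta\neq0$ is escaping, and $G_h(t,y,\eta)=(t-hy\cdot\eta/|\eta|^2,y_\perp,\eta)$. Proposition~\ref{prop:tr} then gives assertion 3.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
\textit{1.} Combine assertions 2 and 3 of Theorem~\ref{thm2}.

\smallskip\noindent\textit{2.}
Suppose $\|\chi^\W(hx,hp)\phi\|\in\mathcal O_m$, where $\chi=1$ near $(-s\xi_\pm,\xi_\pm)$. By Proposition~\ref{prop:cl}(1), if $b$ is supported close to $(s,y,\eta)$, then $\chi(hx,h\xi)=1$ near $\supp q_b$. All derivatives of $q_b$ are $\mathcal O(h^{-1})$ by Proposition~\ref{prop:eg}, and $q_b$ is supported in $|x|+|\xi|\le C/h$. Each derivative of $\chi(hx,h\xi)$ gains a factor $h$. The composition formula therefore gives $q_b^\W\equiv q_b^\W\chi^\W(hx,hp)$. Since $q_b^\W$ is uniformly bounded on $L^2$, we get $\|q_b^\W\phi\|\in\mathcal O_m$, and Theorem~\ref{thm1} applies.

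\smallskip\noindent\textit{3.}
For $d=1$ every point with $\eta\ne0$ is non-trapping, $\xi_\pm=a(s,y)^{1/2}\eta$, and \eqref{torque} is void. Moreover $\Gamma_h(x,\xi)=(-hx/(h\xi),0,h\xi)$ is a fixed local diffeomorphism applied to $(hx,h\xi)$. Hence $(s,0,\zeta)\in\RWF_m(\phi)$ if and only if $(-s\zeta,\zeta)\in\HWF_m(\phi)$. Now use Theorem~\ref{thm2}(2) and the fact that $\HWF_m(\phi)$ is conic.
\end{proof}

\subsection{Counterexamples}

Two of the examples are lacunary sums. Let $g_{j,h}$ be $L^2$-normalized Schwartz functions such that, for fixed $j$, the pairing of $g_{j,h}$ with any fixed Schwartz function is $\mathcal O(h^\infty)$. We choose $h_1\le\frac12$, and then $h_j\le h_{j-1}^2$ inductively, so that $g_j=g_{j,h_j}$ satisfies $|\jb{g_j,g_k}|\le h_j^2$ for $k<j$. Then
\begin{equation}\label{lac}
\psi=\sum_jh_jg_j\in L^2,\qquad\jb{g_j,\psi}=h_j+\mathcal O(h_j^2).
\end{equation}
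At each step we are free to require $h_j$ to be still smaller. Put $g(x)=\pi^{-d/4}\ee^{-x^2/2}$.

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
\textit{1.}
Since $d\ge2$, there are unit vectors $(y_j,\eta_j)\in\R^{2d}$, with $y_j$ and $\eta_j$ linearly independent, which accumulate at every point of the unit sphere. Let
\[
g_{j,h}(x)=\ee^{\ii x\cdot\eta_j/h}g(x-y_j/h),
\]
and let $\phi$ be the sum \eqref{lac}. The function $\ee^{-\ii tK}g_{j,h}$ is a Gaussian of width $\jb t$ centered at $(y_j+t\eta_j)/h$, and $\inf_t|y_j+t\eta_j|>0$. We may therefore arrange that the $C^j$ norm of $\ee^{-\ii tK}g_j$ on $\{|t|+|x|\le j\}$ is at most $2^{-j}$. Then $u_K$ is smooth.

Suppose that a unit vector lies outside $\HWF_\infty(\phi)$. Take a real $\chi$ with small support, equal to $1$ near that vector. Along a subsequence for which $(y_j,\eta_j)$ converges to it, we have $g_j=\chi^\W(h_jx,h_jp)g_j+\mathcal O(h_j^\infty)$. Hence $\jb{g_j,\phi}=\mathcal O(h_j^\infty)$, contradicting \eqref{lac}.

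\smallskip\noindent\textit{2.}
The operator $H=K+E\cdot x$, $E\ne0$, is in the long-range case and satisfies \eqref{torque} with $\epsilon=0$. Its frozen flow is free, whereas
\[
F_h(t,y,\eta)=\bigl(y-t\eta/h-\tfrac12t^2E,\ \eta/h+tE\bigr).
\]
With $w=0$ this gives $G_0=(t,(y+\frac12t^2E)_\perp,\eta)$. Let $s\ne0$ and $\phi=\ee^{\ii sK}\delta_0$. The Wigner distribution of $u_K(t)$ is a multiple of $\delta_0(x-(t-s)\xi)$, so $\qWF_\infty(u_K)$ is given by $t=s$ and $y_\perp=0$. By Proposition~\ref{prop:tr}, $\qWF_\infty(u)$ is given by $t=s$ and $(y+\frac12s^2E)_\perp=0$. These sets differ when $d\ge2$.

\smallskip\noindent\textit{3. Step 1.}
Choose a smooth function $f$ with $f(r)=r$ for $r\le1$ and for $r\ge4$, such that $f>1$ on $(1,3)$, $f(3)=1$ and $f'>0$ on $(3,\infty)$. Let $a=(|x|/f(|x|))^2\delta$. An orbit with $a_{ij}\xi_i\xi_j=1$ and angular momentum of size $\lambda$ satisfies
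\[
(x\cdot\xi)^2=f(|x|)^2-\lambda^2.
\]
Let $\mathbf e_1,\mathbf e_2$ be the first two coordinate vectors, and set $y_j^\pm=-5\mathbf e_1+(1\pm\frac1{2j})\mathbf e_2$. The orbits through $(y_j^\pm,\mathbf e_1)$ are non-trapping in both directions. For the upper sign the orbit stays in $|x|>3$. For the lower sign it lies in $|x|<1$ at some time $\sigma_j>0$. Define
\[
g^\pm_{j,h}(x)=h^{-d/4}\ee^{\ii x_1/h}g\bigl((x-y_j^\pm)/\sqrt h\bigr),\qquad
\phi^\pm=\ee^{\ii sK}\sum_jh_jg_j^\pm,
\]
with the same $h_j$ for both signs.

\smallskip\noindent\textit{Step 2.}
The Wigner function of $\ee^{-\ii(t-s)K}g_j^\pm$ is
\[
\pi^{-d}\exp\bigl(-|x-(t-s)\xi-y_j^\pm|^2/h_j-h_j|\xi-\mathbf e_1/h_j|^2\bigr).
\]
Integrating symbols against it, and using Lemma~\ref{lem:slice}, we see that $\qWF_\infty(\ee^{-\ii tK}\phi^\pm)$ lies in
\[
\{t=s,\ y\in\mathbf e_2+\R\mathbf e_1,\ \eta\in\R_+\mathbf e_1\},
\]
and that $\HWF_\infty(\phi^\pm)\subset\R_+(-s\mathbf e_1,\mathbf e_1)$. Indeed, a symbol supported away from these sets gives $\mathcal O(h^\infty)$ uniformly in $j$. The same inclusions then hold for every $m$.

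The reflection $x_2\mapsto2-x_2$ commutes with $K$ and exchanges $\phi^+$ and $\phi^-$. It fixes the first set pointwise. It acts on $\HWF_m$ through its linear part, which fixes the ray pointwise. With Theorem~\ref{thm2}(3), this proves the asserted equalities of wave front sets.

\smallskip\noindent\textit{Step 3.}
Fix $j$ and let $h\to+0$. For $0\le r\le s$ the function $\ee^{\ii rK}g_{j,h}^\pm$ is $\mathcal O(h^\infty)$ in $C^\infty(\{|x|\le4\})$. By Duhamel's formula,
\[
U(t)\ee^{\ii sK}g^\pm_{j,h}=U(t,s)g^\pm_{j,h}+\mathcal O(h^\infty)\quad\text{in }\mathcal S.
\]
Also $g^\pm_{j,h}=\Op(b)g^\pm_{j,h}+\mathcal O(h^\infty)$ for any cut-off $b$ equal to $1$ near $(y_j^\pm,\mathbf e_1)$.

For the upper sign, Proposition~\ref{prop:eg} and Lemma~\ref{lem:ker}(1) show that $U(t,s)g^+_{j,h}$ is $\mathcal O(h^\infty)$ in $C^\infty(\{|x|\le2\})$, locally uniformly in $t$. Time derivatives are controlled by the equation. As in the proof of assertion 1, we may choose the $h_j$ so that $U(t)\phi^+$ is smooth on $\R\times\{|x|<2\}$.

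For the lower sign put $t_j=s+h_j\sigma_j$ and $\psi_j=U(t_j)\ee^{\ii sK}g_j^-$. Let $\chi\in C_{\mathrm c}^\infty(\{|x|<2\})$ be real and equal to $1$ near $\{|x|\le1\}$. By Proposition~\ref{prop:eg}, $\psi_j$ is semiclassically localized in $\{|x|<1,\ \xi\ne0\}$. We may therefore also arrange that $t_j\to s$ and
\[
\|(1-\chi)\psi_j\|_{L^2}+\|\psi_j\|_{H^{-3}}\le h_j^2.
\]
If $U(t)\phi^-$ were smooth near $\{s\}\times\supp\chi$, this would give $\jb{\psi_j,U(t_j)\phi^-}=\mathcal O(h_j^2)$. But by unitarity and \eqref{lac} this pairing equals $h_j+\mathcal O(h_j^2)$, a contradiction.
\end{proof}

\end{document}
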